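\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}
\title{Torsion-free Sheaves on Weighted Blow-ups of Surfaces and Level $k$ Representations of $\widehat{gl(r)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the blow-up of a smooth projective surface $S$ with weights $(1,k)$. We construct, by correspondences, an action of the $r$-colored Clifford algebra on the integral cohomology of the moduli spaces of rank $r$ torsion-free sheaves on $X$. The resulting module is the fermionic Fock space tensored with the cohomology of the moduli spaces on $S$. We prove that Nakajima's Hecke correspondences at the orbifold point of $X$ are quadratic in these fermions. They therefore commute with a level $k$ action of $\widehat{gl(r)}$, and level-rank duality is realized geometrically on an arbitrary surface. For framed sheaves on the plane we obtain an integral, non-localized form of Licata's Fock space.
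\end{abstract}

\section{Introduction}
Let $S$ be a smooth projective complex surface, and let $x,y$ be local parameters at a point $p\in S$. For $k\geq1$, let $\pi:X\to S$ be the blow-up of $p$ in which $x$ has weight $1$ and $y$ has weight $k$. The exceptional curve $E$ contains a point $o$ near which $X$ is the orbifold $[\C^2/\Z_k]$, with $\Z_k\subset SL(2,\C)$. Elsewhere $X$ is a smooth surface. We study torsion-free sheaves of rank $r\geq 1$ in two situations:

\medskip
(a) $S$ is arbitrary, $H$ is ample, and the sheaves are slope stable with a fixed $c_1$ such that $\gcd(r,c_1\cdot H)=1$;

(b) $S=\C P^2$, $p$ is the origin of the $(x,y)$-plane, and the sheaves are framed along the line at infinity.
\medskip

Let $M_S(\nu)$ be the moduli space with $c_2=\nu$. Let $M_X(n)$ be the moduli spaces of torsion-free sheaves on $X$ which satisfy the same condition on $X\setminus E$; the discrete invariant $n$ is defined in Section 3. In case (a) these spaces may be singular. In case (b), let $A$ be any subtorus of $\C^*\times(\C^*)^r$, where the first factor scales $y$ and the second acts on the framing. In case (a), let $A$ be trivial. Put
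\[
\bH_S=\bigoplus_\nu H_A^*(M_S(\nu),\Z),\qquad \bH_X=\bigoplus_n H_A^*(M_X(n),\Z).
\]
Let $Cl^r$ be the Clifford algebra on generators $\psi_a(i),\psi_a^*(i)$, where $0\le a<r$ and $i\in\Z$, and let $\F$ be its Fock space over $\Z$.

\begin{theorem}\label{main}
(i) Explicit correspondences generate an action of $Cl^r$ on $\bH_X$ and an isomorphism of $Cl^r$-modules
\[
\bH_X\simeq\F\otimes\bH_S .
\]
The same holds for cohomology with compact supports, compatibly with the map to cohomology.

(ii) In case (b), the image $\bH_X^!\subset\bH_X$ of cohomology with compact supports is $\F\otimes H_A^*(pt)$. In particular, for trivial $A$ it is the Fock space itself.

(iii) In case (b) with $A=\C^*\times(\C^*)^r$, restriction to fixed points identifies the localization of $\bH_X^!$ with the localization of Licata's space $\bigoplus_{\vec l,n}H_T^{mid}(M_{\vec l}(r,n)^{\Z_k})$.
\end{theorem}

For $k\geq2$ there are $k$ simple sheaves supported at $o$. Modifying a sheaf by one of them gives Hecke operators $e_j,f_j$ on $\bH_X$, for $j\in\Z/k$. These are the global versions of the operators of [Na94], [Na98]. Our main result expresses them through the fermions.

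\begin{theorem}\label{level}
Let $k\geq2$.

(i) With a suitable sign on each summand of $\bH_X$,
\[
e_j=\sum_a\sum_{i\equiv j\,(k)}\psi_a(i)\psi_a^*(i-1),\qquad
f_j=\sum_a\sum_{i\equiv j\,(k)}\psi_a(i-1)\psi_a^*(i).
\]

(ii) The Hecke operators generate a level $r$ action of $\widehat{sl(k)}$. It commutes with a level $k$ action of $\widehat{gl(r)}$ generated by correspondences. Both actions are defined over $\Z$.

(iii) As a $\widehat{gl(r)}$-module,
\[
\bigcap_j\ker\big(e_j\mid\bH_X\otimes\C\big)\simeq\bigoplus_\lambda L(\lambda)\otimes\bH_S ,
\]
where $L(\lambda)$ runs exactly once through the irreducible integrable highest weight modules of level $k$ with integral highest weight.
\end{theorem}

Licata [Li] realized the Fock space on a subspace of the equivariant cohomology of the moduli spaces $M(r,n)$ of framed sheaves on $\C P^2$. He obtained level $k$ by passing to $\Z_k$-fixed loci. His operators are defined on torus fixed loci and transported by dividing by Euler classes, and at level $k$ he constructs the correspondences for the homogeneous Heisenberg subalgebra only. Licata and Savage [LS] gave a construction at level one by Chern classes of complexes, again in localized equivariant cohomology. The theorems above need no torus, no localization and no denominators. They hold on every surface, and they give the whole of $\widehat{gl(r)}$ at every level.

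The closest earlier result is that of Jiang, Li and Zhao [JLZ], who treat the ordinary blow-up $k=1$ and the basic representation. They prove the analogue of Theorem~\ref{main}(i) for Grothendieck groups and, when $K_S$ is trivial or $K_S\cdot H<0$, for Chow groups, Hodge cohomology and Hochschild homology. We claim no new phenomenon for $k=1$. We take from [JLZ] and from Nakajima--Yoshioka [NY] the plan of reaching the moduli space on $X$ by a sequence of Grassmannian wall-crossings, each of which contributes a finite Clifford algebra. What is new is the case $k\geq2$, and above all Theorem~\ref{level}(i). That identity has no counterpart for $k=1$, and it does not follow from the decomposition in Theorem~\ref{main}(i).

In the local setting, level $k$ modules for $\widehat{sl(r)}$ were related to instantons on $\C^2/\Z_k$ by Braverman--Finkelberg [BF] and Nakajima [Na09], following a suggestion of I.~Frenkel. Nakajima [Na18] later constructed an action by hyperbolic restriction, which uses a torus. That a single system of free fermions should underlie both affine actions was argued on physical grounds in [DHSV].

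Our relations are proved in a universal situation, where sheaves are replaced by maps of lattices over $\C[[x]]$. There every correspondence acts on an exterior algebra of polynomials through a one-particle operator, and the relations reduce to division with remainder. A faithfulness lemma then carries them to any surface.

\section{Algebraic Preliminaries}
\subsection{The Clifford Algebra}
The relations of $Cl^r$ are
\[
\{\psi_a(i),\psi_b(i')\}=\{\psi_a^*(i),\psi_b^*(i')\}=0,\qquad\{\psi_a(i),\psi_b^*(i')\}=\delta_{ab}\delta_{ii'} .
\]
Let $\Lambda^t$ be the exterior algebra over $\Z$ on symbols $\eta_a(i)$ with $i\leq t$. Then $\psi_a(i)$ acts by left multiplication by $\eta_a(i)$, and $\psi_a^*(i)$ acts by contraction. Right multiplication by $\eta_0(t)\wedge\dots\wedge\eta_{r-1}(t)$ embeds $\Lambda^{t-1}$ in $\Lambda^t$ and commutes with the operators of index $i<t$. The Fock space is $\F=\varinjlim\Lambda^t$. Its vacuum $1\in\Lambda^{-1}$ is killed by $\psi_a(i)$ for $i\geq0$ and by $\psi_a^*(i)$ for $i<0$.

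Write $\mathbf e_j,\mathbf f_j$ for the right-hand sides in Theorem~\ref{level}(i). If $t+1\not\equiv j$ modulo $k$, these operators preserve $\Lambda^t$, and only the terms with $i\leq t$ contribute there.

\subsection{Affine Lie Algebras}
Let $\widehat{gl(r)}$ be the standard central extension of $gl(r)[\zeta^{\pm1}]$. With normal ordering relative to the vacuum, set
\begin{equation}\label{glr}
e_{ab}\otimes\zeta^m\longmapsto\sum_{i\in\Z}:\psi_a(i+km)\psi_b^*(i): .
\end{equation}
For $k=1$ this is the level one action of [Fr81]. Its charge zero part is the basic representation, and the weight spaces of the diagonal matrices are irreducible Heisenberg modules after tensoring with $\C$. For general $k$ we use the following theorem of Frenkel.

\begin{proposition}[{[Fr82]; see also [Na09, Appendix A]}]\label{frenkel}
Formula \eqref{glr} defines a level $k$ action of $\widehat{gl(r)}$ on $\F$. The $\mathbf e_j,\mathbf f_j$ are Chevalley generators of a commuting level $r$ action of $\widehat{sl(k)}$. Moreover
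\[
\F\otimes\C=\bigoplus_\lambda L(\lambda)\otimes L^\dagger(\lambda).
\]
Here $\lambda\in\Z^r$ runs through the sequences $\lambda_1\geq\dots\geq\lambda_r\geq\lambda_1-k$, the module $L(\lambda)$ is the irreducible level $k$ module of highest weight $\lambda$, and $L^\dagger(\lambda)$ is an irreducible integrable highest weight $\widehat{sl(k)}$-module.
\end{proposition}

\subsection{Division by a Laurent Series}
Let $R$ be a commutative ring. For $g\in R((z^{-1}))$, let $[g]_+$ be its polynomial part and $\Res g$ its coefficient of $z^{-1}$. Fix $c\in R((z^{-1}))$ with leading term $z^r$. For $g\in R[z]$ and $0\leq a<r$, define
\[
\mu(g)=[cg]_+,\qquad\mu'(g)=[g/c]_+,\qquad\gamma_a=[c/z^{a+1}]_+,\qquad\theta_a(g)=\Res(\gamma_ag/c).
\]
Let $P\subset R[z]$ be the span of $1,z,\dots,z^{r-1}$.

\begin{lemma}\label{division}
We have $R[z]=P\oplus\mu(R[z])$. Moreover $\mu'\mu=1$, $\mu'(P)=0$, $\theta_a\mu=0$, and $\theta_a(z^b)=\delta_{ab}$ for $0\leq b<r$.
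\end{lemma}
\begin{proof}
The map $\mu$ raises degrees by $r$ and preserves leading coefficients, which gives the decomposition. Since $\mu(g)/c=g+O(z^{-r-1})$ and $\deg\gamma_a<r$, we get $\mu'\mu=1$ and $\theta_a\mu=0$. Clearly $\mu'(P)=0$. The last claim follows from $\gamma_a/c=z^{-a-1}+O(z^{-r-1})$.
\end{proof}

\subsection{Symmetric Polynomials}
The assignment
\[
g_1\wedge\dots\wedge g_d\longmapsto\det\big(g_i(z_\alpha)\big)\Big/\prod_{\alpha<\beta}(z_\alpha-z_\beta)
\]
identifies $\bigwedge^d_RR[z]$ with the symmetric polynomials in $d$ variables (see [LT]). For a vector bundle $V$ of rank $d$, write $\omega(V)$ for the value of $\omega\in\bigwedge^dR[z]$ on the Chern roots $z_\alpha$. Put $c(V,z)=\prod(z-z_\alpha)$, and extend $c(\cdot,z)$ multiplicatively to $K$-theory. The symbol $V\pm z$ means $V$ plus or minus a line bundle with first Chern class $z$. Expanding determinants gives
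\begin{align}
(g_1\wedge\dots\wedge g_{d+1})(V+z)\,c(V,z)&=\sum_i(-1)^{i-1}g_i(z)\,(g_1\wedge\dots\widehat{g_i}\dots\wedge g_{d+1})(V),\label{remove}\\
\Res\frac{g(z)\,\omega(V-z)}{c(V,z)}&=(g\wedge\omega)(V).\label{add}
\end{align}
In \eqref{add}, $\omega\in\bigwedge^{d-1}R[z]$ is written as a polynomial in Chern classes.

\section{Geometry of the Moduli Spaces}
\subsection{Sheaves on $S$}
We use only two properties of the moduli problems (a) and (b). First, the $M_S(\nu)$ are fine quasi-projective moduli schemes, and they are empty for $\nu\ll0$ (see [HL], [Na99]). Second, the conditions and the extra structure imposed on a torsion-free sheaf depend only on its restriction to $S\setminus\{p\}$.

In case (a), the second property requires a normalization of the universal sheaves. Choose $\xi\in K(S)$, supported away from $p$, with $\chi(G\otimes\xi)=1$ for our sheaves $G$. A combination of a point and a curve in $|mH|$, with $m$ large and prime to $r$, will do. We include a trivialization of $\det R\Gamma(G\otimes\xi)$ in the moduli problem.

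From now on, the cohomology of any moduli space is integral and $A$-equivariant.

\subsection{Chains of Sheaves}
A \emph{type} is a sequence of integers $n=(n_j)_{j\in\Z}$ whose differences $d_j=n_{j+1}-n_j$ satisfy $d_{j+k}=d_j+r$. Any $k+1$ consecutive terms may be prescribed freely, and they determine the type.

For $t\in\Z$ we always write $s=t-k+1$. Let $N^t(n)$ be the moduli space of chains
\[
G_s\supset G_{s+1}\supset\dots\supset G_{t+1},\qquad G_j\in M_S(n_j),
\]
of sheaves which agree away from $p$ and which satisfy, near $p$,
\[
xG_j\subset G_{j+1}\quad(s\leq j\leq t),\qquad yG_s\subset G_{t+1}.
\]
The quotients $V_j=G_j/G_{j+1}$ form vector bundles of rank $d_j$ on $N^t(n)$. Choosing $G_{j+1}$ amounts to choosing a rank $d_j$ quotient of $G_j/(xG_j+yG_s)$, so $N^t(n)$ is projective over $M_S(n_s)$. Put
\[
\bH^t=\bigoplus_nH^*(N^t(n)).
\]
The summands with $d_s=\dots=d_t=0$ form a copy of $\bH_S$ inside $\bH^t$.

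\subsection{Grassmannians of Complexes}
Let $K=[K_{-1}\to K_0]$ be a complex of vector bundles on a quasi-projective scheme $N$. Let $\Gr^+(K,d)$ parametrize rank $d$ quotients of $K_0$ which kill the image of $K_{-1}$. Let $\Gr^-(K,d)=\Gr^+(K^\vee[1],d)$ parametrize rank $d$ subbundles of $K_{-1}$ which map to zero. In both cases write $Q$ for the tautological rank $d$ quotient or subbundle, and $q$ for the projection to $N$.

The scheme $\Gr^+(K,d)$ is the zero locus of a section of $\Hom(K_{-1},Q)$ on the Grassmann bundle of $K_0$. Multiplying by the localized Euler class and integrating over the fibres defines a Gysin map $q_*$ on cohomology. It is induced by a morphism $Rq_*\Z\to\Z[*]$ of complexes of sheaves on $N$, and this morphism commutes with base change.

The Gysin map depends only on the quasi-isomorphism class of $K$. Indeed, any two presentations are termwise quotients of a third. If $K'\to K$ is such a quotient, with kernel $[D=D]$, then the Grassmann bundle of $K_0$ is the transverse zero locus of a section of $\Hom(D,Q)$ on that of $K_0'$. Multiplicativity of localized Euler classes now gives the claim. The Gysin map is also unchanged when $K$ is twisted by a line bundle.

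On $\Gr^+(K,d)$ we have
\begin{equation}\label{gysin}
q_*\big((g_1\wedge\dots\wedge g_d)(Q)\big)=\pm\det\left(\Res\frac{g_i(z)\,z^{d-j}}{c(K,z)}\right)_{1\leq i,j\leq d}.
\end{equation}
The same formula holds on $\Gr^-(K,d)$ with $c(K,z)$ replaced by its inverse. The signs depend only on $d$ and the rank of $K$. For a vector bundle, \eqref{gysin} is the fixed point formula on the Grassmannian combined with the Cauchy--Binet identity. In general, the Euler class multiplies each $g_i$ by $c(K_{-1},z)$. Taking for $K$ a bundle $V$ of rank $d$ gives
\begin{equation}\label{point}
(g_1\wedge\dots\wedge g_d)(V)=\pm\det\left(\Res\frac{g_i(z)\,z^{d-j}}{c(V,z)}\right).
\end{equation}

\section{Geometric Realization of the Operators}
Consider the following complexes, formed near $p$:
\begin{align*}
K^+&=\cone\big(x:G_t/yG_s\to G_{t+1}/yG_s\big)&&\text{on }N^t(n),\\
K^-&=\cone\big(x:G_t/yG_{s-1}\to G_t/yG_s\big)&&\text{on }N^{t-1}(n),\\
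K_j&=\cone\big(x:V_{j-1}\to V_j\big)&&\text{on }N^t(n),\quad s<j\leq t.
\end{align*}
Lemma~\ref{pullback} below presents them as two-term complexes of vector bundles. Put $W=[K^+]+[V_t]$, a $K$-theory class of rank $r$.

Each operator below has the form $h\mapsto q_*(\gamma\cup q'^*h)$. Here $q$ is the projection from a Grassmannian of a complex to the target, and the proper map $q'$ records the modified chain. The class $\gamma$ is $1$ unless stated otherwise, and $w=c_1(Q)$. Each operator is multiplied by a sign, depending only on the ranks $d_j$, which is fixed in Proposition~\ref{formulas}.

\subsection{The Clifford Operators}
A line in $V_t$ determines an enlargement of $G_{t+1}$. This correspondence, with $\gamma=w^a$, defines $\psi_a:\bH^t\to\bH^t$.

A point of $\Gr^+(K^+,1)$ is a colength one subsheaf of $G_{t+1}$ containing $xG_t+yG_s$. This correspondence defines $\psi_a^*:\bH^t\to\bH^t$. Here $\gamma=\gamma_a(w)$, where $\gamma_a$ is formed from $c=c(W,z)$.

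\subsection{The Wall-crossing Operators}
A point of $\Gr^-(K^+,d)$ is a sheaf $G_{s-1}\supset G_s$, of colength $d$, such that $G_{s-1}\supset\dots\supset G_t$ is a chain. The corresponding subspace of $H^{-1}(K^+)$ is $yG_{s-1}/yG_s$. The choices $d=d_t$ and $d=d_t-r$ define, respectively,
\[
\Phi:\bH^{t-1}\to\bH^t,\qquad\iota:\bH^{t-1}\to\bH^t .
\]
Note that $\iota$ preserves types. Likewise, a point of $\Gr^+(K^-,d)$ is a choice of $G_{t+1}$. Taking $d=d_{s-1}$ defines $\Phi':\bH^t\to\bH^{t-1}$.

\subsection{The Hecke Operators}
Let $s<j\leq t$. The points of $\Gr^+(K_j,1)$ are the ways of shrinking $G_j$ by length one inside the chain. The points of $\Gr^-(K_j,1)$ are the ways of enlarging it by length one. These correspondences define $e_j$ and $f_j$ on $\bH^t$, respectively.

\section{The Proof of the Relations}
\subsection{The Universal Model}
Fix an index $l$ and put $B=M_S(n_l)$. The universal sheaf $G_l$ is flat with torsion-free fibres, so it has an $A$-equivariant resolution $0\to P_1\to P_0\to G_l\to0$ by vector bundles on $B\times S$. Restrict this resolution to the germ of the curve $y=0$, whose completed local ring is $\C[[x]]$.

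Let $L,L'$ be free $\C[[x]]$-modules of the same ranks as $P_1,P_0$. Put
\[
\E=\Hom(L,L')/x^{k+1},\qquad\G=GL(L/x^{k+1}L)\times GL(L'/x^{k+1}L').
\]
The resolution gives a map $[B/A]\to[\E/\G]$.

For $s\leq l\leq t+1$, let $\N^t(n)$ be the variety of two flags of lattices
\[
L=L_l\subset L_{l-1}\subset\dots\subset L_s,\qquad L'=L_l'\supset L'_{l+1}\supset\dots\supset L'_{t+1},
\]
together with $\phi\in\E$ such that $\phi(L_s)\subset L'_{t+1}$. We require the successive quotients to be killed by $x$ and to have dimensions $d_j$. We denote them again by $V_j$; thus $V_j=L_j/L_{j+1}$ for $j<l$, and $V_j=L_j'/L'_{j+1}$ for $j\geq l$. The variety $\N^t(n)$ is a vector bundle over a tower of Grassmann bundles. It is smooth, and it is proper over $\E$.

\begin{lemma}\label{pullback}
The map $N^t(n)\to B$ is the pullback of $\N^t(n)\to\E$. If $s\leq l\leq t$, then
\[
K^+\simeq[L_s/xL_s\to L'_{t+1}/xL'_t],\qquad K^-\simeq[L_s/xL_{s-1}\to L'_t/xL'_t],
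\]
with differentials induced by $\phi$. In $K$-theory,
\[
W=[L'/xL']-[L/xL],\qquad[K^-]=W+[L_{s-1}/L_s].
\]
\end{lemma}
\begin{proof}
Near $p$, a chain with given $G_l$ is the same as the flag
\[
yG_{l-1}/yG_l\subset\dots\subset yG_s/yG_l\subset G_{t+1}/yG_l\subset\dots\subset G_l/yG_l=L'/\phi(L).
\]
Take preimages in $L'$. The preimage of $G_j/yG_l$, for $j\geq l$, is $L_j'$. Since $\phi$ is injective on every fibre over $B$, the preimage of $yG_j/yG_l$, for $j\leq l$, is $\phi(L_j)$ for a unique lattice $L_j\supset L$. All quotients involved are flat, so this works in families. The condition $\phi(L_s)\subset L'_{t+1}$ and the two displayed complexes depend only on $\phi$ modulo $x^{k+1}$.

The formulas for $K^\pm$ follow from $G_j/yG_i=L'_j/\phi(L_i)$, for $i\leq l\leq j$, and from the injectivity of $x$ on lattices. Finally, the kernel and cokernel of $L_{j+1}/x\to L_j/x$ are both isomorphic to $V_j$, and $x$ is invariant. Hence the class of $L_j/xL_j$ is independent of $j$. The same holds for $L'_j/xL_j'$.
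\end{proof}

For $j<l$, the two meanings of $V_j$ differ by the character by which $A$ scales $y$. This affects none of the operators. They involve such $V_j$ only through Gysin maps, with $\gamma=1$.

Call an operator \emph{defined over $l$} in the following cases:
\[
\psi_a,\ \psi_a^*,\ \Phi,\ \Phi',\ \iota\ \text{ if }s\leq l\leq t;\qquad e_j,\ f_j\ \text{ if }s\leq l\leq t+1\text{ and }l\neq j.
\]
Such an operator leaves $G_l$ unchanged, and its definition makes sense for the varieties $\N$. Write $\rho$ for their projections to $\E$. The operator then gives a morphism $R\rho'_*\Z\to R\rho_*\Z[*]$ in the $\G$-equivariant derived category of $\E$. By Lemma~\ref{pullback} and proper base change, the pullback of this morphism to $B$ induces the original operator. This holds both on cohomology and on cohomology with compact supports.

\subsection{Faithfulness}
\begin{lemma}\label{faithful}
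Let $\N,\N'$ be two of the varieties $\N^t(n)$, with the same $l$. A morphism $R\rho'_*\Z\to R\rho_*\Z[*]$ which induces the zero map $H_\G^*(\N')\to H_\G^*(\N)$ is zero.
\end{lemma}
\begin{proof}
Such morphisms are the equivariant Borel--Moore classes of $Y=\N\times_\E\N'$, acting by convolution [CG, 8.6]. Let $T\subset\G$ be a maximal torus. Restriction from $\G$ to $T$ is injective by the splitting principle. We first show that $H^{BM,T}_*(Y,\Z)$ is free over $H_T^*(pt)$, using the usual stratification of convolution fibres (compare [Ha]).

Let $\Gamma_0,\Gamma$ be two lattices in a fixed relative position. The images of $\Gamma\cap x^i\Gamma_0$ filter $\Gamma/x\Gamma$. A lattice $\Gamma'$ between $x\Gamma$ and $\Gamma$ is a subspace of $\Gamma/x\Gamma$. The dimensions of its intersections with the filtration determine the relative position of $\Gamma_0$ and $\Gamma'$. The subspaces with prescribed dimensions form an affine bundle over a product of Grassmannians. After scaling, the same applies to lattices between $\Gamma$ and $x^{-1}\Gamma$.

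Apply this one step at a time to the two flags of $\N$, with $\Gamma_0=L$ or $L'$. Then apply it to the two flags of $\N'$, with $\Gamma_0$ the last lattice of the corresponding flag of $\N$. This gives a finite $T$-stable stratification of the space of all four flags. Each stratum is a tower of Grassmann bundles and affine bundles.

On a stratum, the last lattices of corresponding flags have constant relative position. Two lattices always have a common adapted basis, so the linear space of $\phi$ satisfying both incidence conditions has constant dimension. Hence $Y$ is stratified by vector bundles over such towers. The equivariant Borel--Moore homology of each piece is free and lies in even degrees. The long exact sequences therefore split, which proves freeness.

Now $T$ fixes no nonzero vector of $\E$, and it fixes finitely many flags. Thus $Y^T=\N^T\times\N'^T$ is finite. After localization, every class on $Y$ is a combination of point classes $(\alpha,\alpha')$. Such a point class acts by $h\mapsto h|_{\alpha'}\,[\alpha]$, and these operators are linearly independent. Since $H_T^*(\N')$ is generated over $H_T^*(pt)$ by $H_\G^*(\N')$, a class acting by zero is torsion. By freeness it is zero.
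\end{proof}

\subsection{The Action on Polynomials}
Let $R=H_\G^*(pt)$ and $c=c(W,z)\in R((z^{-1}))$. Let $\mathcal A^t$ be the exterior algebra over $R$ of $R[z]_s\oplus\dots\oplus R[z]_t$, a sum of $k$ copies of $R[z]$. The map
\[
\mathcal A^t\to\bigoplus_{d_s,\dots,d_t}H^*_\G(\N^t(n)),\qquad\omega_t\wedge\dots\wedge\omega_s\longmapsto\omega_t(V_t)\cdots\omega_s(V_s),
\]
is surjective, by the description of $\N^t(n)$ as a tower.

\begin{proposition}\label{formulas}
The signs in Section 4 can be chosen, independently of $l$, so that the operators defined over $l$ are induced by the following maps.

(i) $\psi_a$ is left multiplication by $z^a\in R[z]_t$, and $\psi_a^*$ is contraction with the functional $\theta_a$ on $R[z]_t$.

(ii) $\Phi$ and $\Phi'$ are the algebra homomorphisms given by $\mu:R[z]_{t-k}\to R[z]_t$ and $\mu':R[z]_t\to R[z]_{t-k}$, and by the identity on the other summands.

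(iii) $\iota$ is $\Phi$ followed by right multiplication by $1\wedge z\wedge\dots\wedge z^{r-1}\in\bigwedge^rR[z]_t$.

(iv) $e_j$ and $f_j$ are the derivations given by the identity maps $R[z]_{j-1}\to R[z]_j$ and $R[z]_j\to R[z]_{j-1}$.
\end{proposition}
\begin{proof}
All signs below, including those from reordering the $\omega_j$, depend only on $r$ and the $d_j$. We may therefore ignore them.

For (i), formula \eqref{gysin} shows that $\psi_a$ and $\psi_a^*$ send $\omega(V_t)$ to
\[
\Res\frac{z^a\,\omega(V_t-z)}{c(V_t,z)}\qquad\text{and}\qquad\Res\frac{\gamma_a(z)\,\omega(V_t+z)\,c(V_t,z)}{c(z)} .
\]
Now apply \eqref{add} and \eqref{remove}.

For (iv), $e_j$ sends $\omega_{j-1}(V_{j-1})\,\omega_j(V_j)$ to
\[
\Res\ \omega_{j-1}(V_{j-1}+z)\,c(V_{j-1},z)\ \frac{\omega_j(V_j-z)}{c(V_j,z)} .
\]
By \eqref{remove} and \eqref{add}, this removes each factor of $\omega_{j-1}$ in turn and wedges it onto $\omega_j$. For $f_j$, exchange the roles of $j-1$ and $j$.

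For $\Phi$ and $\iota$, let $V_t$ have rank $d+m$, where $m=0$ or $m=r$. By \eqref{gysin}, the class $(g_1\wedge\dots\wedge g_d)(V_{t-k})$ goes to
\[
\det\left(\Res\frac{c(z)\,g_i(z)\,z^{d-j}}{c(V_t,z)}\right)_{1\leq i,j\leq d}.
\]
We may replace $cg_i$ by $\mu(g_i)$, since this changes the integrand by $O(z^{-2})$. Now apply \eqref{point} to
\[
\mu(g_1)\wedge\dots\wedge\mu(g_d)\wedge z^{m-1}\wedge\dots\wedge1 .
\]
In the resulting matrix, the last $m$ rows vanish outside the first $m$ columns. In those columns they form an anti-triangular block with ones on the anti-diagonal. The complementary minor is the determinant above. This proves the formulas for $\Phi$ and $\iota$.

Finally, $\Phi'$ sends $(g_1\wedge\dots\wedge g_d)(V_t)$ to
\[
\det\left(\Res\frac{g_i(z)\,z^{d-j}}{c(z)\,c(V_{t-k},z)}\right).
\]
As before we may replace $g_i/c$ by $\mu'(g_i)$, and \eqref{point} finishes the proof.
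\end{proof}

\subsection{The Relations}
Let $\Lambda(t)$ be the exterior algebra on $\eta_0(t),\dots,\eta_{r-1}(t)$. Define
\[
D_t:\Lambda(t)\otimes\bH^{t-1}\to\bH^t,\qquad\eta_{a_1}(t)\wedge\dots\wedge\eta_{a_m}(t)\otimes h\longmapsto\psi_{a_1}\cdots\psi_{a_m}\Phi(h),
\]
where $a_1<\dots<a_m$.

\begin{proposition}\label{relations}
(i) $D_t$ is an isomorphism. It identifies $\psi_a$ and $\psi_a^*$ with wedging and contraction on $\Lambda(t)$. If $h\in\bH^{t-1}$ has total rank $d=d_{s-1}+\dots+d_{t-1}$, then $\iota(h)=(-1)^{rd}\psi_0\cdots\psi_{r-1}\Phi(h)$.

(ii) For $s<j<t$, the map $D_t$ identifies $e_j$ and $f_j$ with $1\otimes e_j$ and $1\otimes f_j$.

(iii) Let $k\geq2$. The isomorphism $D_t(1\otimes D_{t-1})$ from $\Lambda(t)\otimes\Lambda(t-1)\otimes\bH^{t-2}$ to $\bH^t$ identifies $e_t$ and $f_t$ with
\[
\sum_a\psi_a(t)\psi_a^*(t-1)\otimes1+1\otimes e_{t-k}\quad\text{and}\quad\sum_a\psi_a(t-1)\psi_a^*(t)\otimes1+1\otimes f_{t-k}.
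\]
\end{proposition}
\begin{proof}
Suppose that all the operators in some identity are defined over the same $l$. By Lemma~\ref{faithful}, it is then enough to check the identity on the algebras $\mathcal A$.

For (i), take $l=t$. Lemma~\ref{division} and Proposition~\ref{formulas} give the formula for $\iota$, the Clifford relations among the $\psi_a$ and $\psi_a^*$, and
\[
\Phi'\Phi=1,\qquad\psi_a^*\Phi=0,\qquad\Phi\Phi'=\prod_a\psi_a^*\psi_a .
\]
The Clifford relations imply that $\bH^t$ is the tensor product of $\Lambda(t)$ with the joint kernel of the $\psi_a^*$. They also imply that $\prod_a\psi_a^*\psi_a$ is a projector onto this kernel. Hence $\Phi$ is an isomorphism onto the kernel, and (i) follows. The components of $D_t^{-1}$ are, up to sign, the composites $\Phi'\psi^*_{a_1}\cdots\psi^*_{a_m}$.

For (ii), again take $l=t$. The derivations $e_j,f_j$ do not involve the summands $R[z]_t$ and $R[z]_{t-k}$. So they commute with $\Phi$ and with the $\psi_a$.

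For (iii), take $l=t-1$. Since $k\geq2$, we have $s\leq l$, and $l$ differs from both $t$ and $t-k$. Thus every operator in the statement is defined over $l$. On the algebras $\mathcal A$, the map $D_t(1\otimes D_{t-1})$ is the algebra isomorphism given by
\[
R[z]_t=P\oplus\mu(R[z]_{t-k}),\qquad R[z]_{t-1}=P\oplus\mu(R[z]_{t-k-1}).
\]
The same $\mu$ occurs in both decompositions, because $W$ does not depend on $t$. The identity map $R[z]_{t-1}\to R[z]_t$ is therefore the direct sum of the identity of $P$ and the identity $R[z]_{t-k-1}\to R[z]_{t-k}$. Passing to derivations gives the formula for $e_t$. The inverse map gives the formula for $f_t$.
\end{proof}

\section{Higher Level Representations}
\subsection{The Fock Space}
\begin{proposition}\label{fock}
The maps $D_i$, for $i\leq t$, combine to an isomorphism $\Lambda^t\otimes\bH_S\simeq\bH^t$. Under it, $\iota$ is induced by the embedding $\Lambda^{t-1}\subset\Lambda^t$, and $e_j=\mathbf e_j$, $f_j=\mathbf f_j$ for $s<j\leq t$.
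\end{proposition}
\begin{proof}
For $t'<t$, iterating Proposition~\ref{relations}(i) gives
\[
\bH^t\simeq\Lambda(t)\otimes\dots\otimes\Lambda(t'+1)\otimes\bH^{t'} .
\]
The operator $\Phi$ is the identity on $\bH_S\subset\bH^{t'}$. Hence we obtain an injection $\Lambda^t\otimes\bH_S\to\bH^t$.

To prove surjectivity, apply the maps $D_i^{-1}$ repeatedly to one summand $H^*(N^t(n))$. Each step replaces the last rank $d_i$ by a new first rank, which is at most $d_i$. It lowers the second Chern class of the first sheaf by this new rank. So the total rank never increases. Moreover, $k$ consecutive steps lower that Chern class by the total rank of the resulting chain. Since $M_S(\nu)$ is empty for $\nu\ll0$, after finitely many steps only summands of total rank zero remain. These lie in $\bH_S$.

The claim about $\iota$ is Proposition~\ref{relations}(i). Next apply parts (ii) and (iii) of that proposition repeatedly. For arbitrarily small $t'$ with $t'+1\not\equiv j$, we find that $e_j$ is the sum of two operators. The first consists of the terms of $\mathbf e_j$ with indices in $(t',t]$. The second is a Hecke operator on $\bH^{t'}$. That Hecke operator lowers one of the ranks, so it kills $\bH_S$. Hence $e_j=\mathbf e_j$, and the same argument gives $f_j=\mathbf f_j$.
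\end{proof}

Consequently $\varinjlim(\bH^t,\iota)\simeq\F\otimes\bH_S$. This limit is graded by types. The operator $\psi_a(i)$ shifts the type by the sequence $\sigma^i$ given by
\[
\sigma^i_j=\lceil(j-i)/k\rceil,\qquad\text{so that}\qquad\sigma^{i+k}=\sigma^i-1.
\]
Let $n^0$ be the type with $n^0_{-k}=\dots=n^0_0=0$. Every type can be written uniquely as
\[
n=n^0+m_0\sigma^0+\dots+m_{k-1}\sigma^{k-1}+\varepsilon(n),
\]
where $\varepsilon(n)$ is an integer, regarded as a constant sequence. The vacuum tensored with $H^*(M_S(\nu))$ has $\varepsilon=\nu$. The operators $\psi_a(i)$ with $i<0$, and $\psi_a^*(i)$ with $i\geq0$, do not decrease $\varepsilon$. Hence $\varepsilon$ is bounded below on the types which occur in $\F\otimes\bH_S$.

\begin{lemma}\label{stable}
Fix $n$. For $t\gg0$, the correspondence defining $\iota$ is the graph of an isomorphism $N^{t-1}(n)\simeq N^t(n)$, and $\iota$ is the induced map up to sign. Moreover $G_{t+1}=xG_t+yG_s$ near $p$.
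\end{lemma}
\begin{proof}
On the scheme of shorter chains $G_s\supset\dots\supset G_t$, let $K$ be the cone of $x$ acting on $G_t/yG_s$. It is a two-term complex of rank $r$. Put $d=d_{t-k}$, which is nonnegative for $t\gg0$. Then
\[
N^{t-1}(n)=\Gr^-(K,d),\quad N^t(n)=\Gr^+(K,d+r),\quad N^{t-1}(n+\sigma^t)=\Gr^-(K,d+1).
\]
As $t\to\infty$ we have $\varepsilon(n+\sigma^t)\to-\infty$. Since $\bH^{t-1}$ embeds in $\F\otimes\bH_S$, the third space has $H^0=0$ for $t\gg0$. It is therefore empty.

Thus the kernel of $K$ has dimension at most $d$ at every point. Near a point where the dimension equals $d$, the complex $K$ is represented by a map $\mathcal O^d\to\mathcal O^{d+r}$. The first two spaces both coincide there with the zero scheme of this map. On that scheme $V_t=H^0(K)$, and $K^+$ is a vector bundle of rank $d$ placed in degree $-1$. Hence $\Gr^-(K^+,d)=N^t(n)$, and its Gysin map is the identity.
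\end{proof}

\subsection{Sheaves on $X$}
Let $I_j\subset\mathcal O_S$ be the ideal generated at $p$ by the monomials $x^ay^b$ with $a+kb\geq j$, and trivial elsewhere. By definition, $X$ is the stack-theoretic Proj of $\bigoplus_{j\geq0}I_j$, and $\mathcal O_X(1)=\mathcal O_X(-E)$. Locally over $S$, we have $x=u\tau$ and $y=v\tau^k$, where $u,v,\tau$ have degrees $1,k,-1$ and $(u,v)\neq(0,0)$. Here $E=\{\tau=0\}$ and $o=\{u=\tau=0\}$.

We use Serre's theorem in the following form [AZ]. Coherent sheaves on $X$ are equivalent to finitely generated graded modules over $\bigoplus I_j$, up to agreement in large degrees. The module attached to $F$ has components $\pi_*F(-jE)$ for $j\gg0$, and the higher direct images vanish in that range.

Let $F$ be torsion-free of rank $r$, and put $G_j=\pi_*F(-jE)$ for $j\gg0$. These sheaves form chains as in Section 3.2. Their second Chern classes form a type, because multiplication by $v$ on $E$ changes Euler characteristics by $r$. We define $M_X(n)$ to be the moduli problem of sheaves $F$ with $G_j\in M_S(n_j)$ for $j\gg0$.

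\begin{proposition}\label{moduli}
For $t\gg0$, the scheme $N^t(n)$ represents $M_X(n)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{stable}, a family of chains in $N^t(n)$ extends uniquely to an infinite chain $(G_j)_{j\geq s}$ of type $n$. Near $p$ the extension satisfies $G_{j+1}=xG_j+yG_{j+1-k}$. So $\bigoplus G_j$ is a finitely generated graded module over $\bigoplus I_j$. It is flat over the base and has torsion-free fibres. It therefore defines a family in $M_X(n)$.

Conversely, take a family $F$ over a base of finite type. For $j\gg0$, the sheaves $\pi_*F(-jE)$ are flat and commute with base change. They define a map to $N^{t'}(n)\simeq N^t(n)$ for $t'\gg0$. The two constructions are mutually inverse by Serre's theorem.
\end{proof}

The point $o$ is cut out on $E$ by $u$. For $j\gg0$ this gives
\[
K_j\simeq R\pi_*\big(F(-jE)\otimes^L\mathcal O_o\big).
\]
Up to a character of $A$, the right side depends only on $j$ modulo $k$. Let $\mathcal O_{o,j}$ be the simple sheaf at $o$ with $\pi_*\mathcal O_{o,j}(-jE)\neq0$. Then $\Gr^+(K_j,1)$ parametrizes the subsheaves $F'\subset F$ with $F/F'\simeq\mathcal O_{o,j}$. Likewise $\Gr^-(K_j,1)$ parametrizes the torsion-free extensions $F''\supset F$ with $F''/F\simeq\mathcal O_{o,j}$.

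These are Nakajima's Hecke correspondences. Pullback followed by their Gysin maps defines the operators $e_j,f_j$ on $\bH_X$ which appear in Theorem~\ref{level}. On each summand they agree, up to sign, with the operators of Section 4.3 whenever $t\gg0$ and $t+1\not\equiv j$.

\begin{proof}[Proof of Theorem~\ref{main}(i) and Theorem~\ref{level}]
Lemma~\ref{stable} and Proposition~\ref{moduli} identify $\bH_X$ with $\varinjlim(\bH^t,\iota)$, after a choice of sign on each summand. By Proposition~\ref{fock}, this limit is $\F\otimes\bH_S$.

On each summand, $\psi_a(i)$ and $\psi_a^*(i)$ are built from finitely many of the maps $D_t^{\pm1}$, $\psi_a$ and $\psi_a^*$. They are thus integral combinations of composites of the correspondences of Section 4. The identities of Proposition~\ref{relations} hold for morphisms of sheaves. So the same proof applies with compact supports, compatibly with the map to cohomology. This proves Theorem~\ref{main}(i).

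Given $j$ and a type $n$, choose $t\gg0$ with $t+1\not\equiv j$. Proposition~\ref{fock} then gives Theorem~\ref{level}(i). Parts (ii) and (iii) follow from Proposition~\ref{frenkel}, since the joint kernel of the $\mathbf e_j$ on $L^\dagger(\lambda)$ is one-dimensional.
\end{proof}

\subsection{Framed Sheaves on the Plane}
\begin{proof}[Proof of Theorem~\ref{main}(ii) and (iii)]
Translation in the $x$ direction acts on $M_S(\nu)$ and commutes with $A$. For $\nu>0$, the $x$-coordinate of the centre of mass (a normalized trace in the ADHM description) splits $M_S(\nu)$ as $\C\times M'$. Here $A$ acts trivially on $\C$. The map from compactly supported cohomology to cohomology is therefore zero for $\nu>0$. Since $M_S(0)$ is a point, (ii) follows from (i).

Now let $A=\C^*\times(\C^*)^r$. By the localization theorem, the localization of $\bH_X^!$ is the image of compactly supported cohomology in the cohomology of the fixed loci. A framed sheaf fixed by $(\C^*)^r$ is a direct sum $\bigoplus_aJ_a(l_aE)$, where $\vec l\in\Z^r$ and the $J_a$ are ideals of finite colength. Such a sheaf is fixed by $A$ exactly when every $J_a$ is invariant under the scaling of $y$.

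Away from infinity, that scaling fixes the point $o$ and the line $\{v=0\}$. The line lies in the chart $u\neq0$, which is a plane with coordinates $x$ and $v$. Suppose that some $J_a$ has cosupport meeting this line. Translating the part of the subschemes in this chart splits a factor $\C$ off the fixed component. Such a component contributes nothing.

In the chart $[\C^2/\Z_k]$ around $o$ we have $x=u\tau$ and $y=\tau^k$. So a $k$-fold cover of $\C^*$ acts on $(u,\tau)$ with opposite weights, as in [Li]. Its invariant ideals of finite colength are the monomial ideals. The remaining fixed components are therefore isolated points, indexed by $\vec l\in\Z^r$ and an $r$-tuple of partitions. These are exactly the torus fixed points of the spaces $M_{\vec l}(r,n)^{\Z_k}$, and they index the basis of Licata's space.
\end{proof}

The identification in (iii) is one of vector spaces. Both sides are irreducible Fock modules after localization, but we do not claim that our fermions have the same matrices as Licata's in the fixed point basis.

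\section{Level-Rank Duality}
Licata [Li] asks for a geometric explanation of the fact that the same representation arises from Nakajima's construction in rank $r$ and from his own construction in rank $k$. Theorem~\ref{level} shows that Nakajima's operators and the operators of $\widehat{gl(r)}$ are both quadratic in one system of geometric fermions. This gives an explicit comparison.

In case (b), with $A$ trivial, write $\bH^!(r,k)$ for the group $\bH_X^!$ attached to rank $r$ and weights $(1,k)$.

\begin{corollary}
Let $r,k\geq2$. There is an isomorphism of free abelian groups
\[
\bH^!(r,k)\simeq\bH^!(k,r)
\]
which carries the Hecke operators on the left to Chevalley generators of $\widehat{sl(k)}\subset\widehat{gl(k)}$ on the right. Its inverse carries the Hecke operators on the right to Chevalley generators of $\widehat{sl(r)}\subset\widehat{gl(r)}$ on the left.
\end{corollary}
\begin{proof}
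Both sides are Fock spaces by Theorem~\ref{main}(ii). For $0\leq a<r$, $0\leq b<k$ and $m\in\Z$, match $\psi_a(b+km)$ on the left with $\psi_b(a+rm)$ on the right, and likewise for $\psi^*$. This matching preserves the annihilators of the vacuum, so it induces an isomorphism.

By Theorem~\ref{level}(i) and \eqref{glr}, it sends $e_j$ to $e_{j,j-1}\otimes1$ for $0<j<k$, and $e_0$ to $e_{0,k-1}\otimes\zeta$. It sends the $f_j$ to the opposite generators. The construction is symmetric in $r$ and $k$.
\end{proof}

Several questions remain outside this paper. The isomorphism of the corollary passes through the vacuum vectors, and we do not construct a direct map between the two moduli spaces. Our torus must fix $x$; this is the Calabi--Yau condition at $o$, and it is used in Lemma~\ref{pullback}. We expect the modules in Theorem~\ref{level}(iii) to be governed by the intersection cohomology of Uhlenbeck spaces on the coarse space of $X$, but we do not prove this. Finally, our argument uses chains of subsheaves throughout, so it does not treat gauge groups other than $U(r)$.

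\section{Bibliography}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[AZ] M. Artin, J. J. Zhang, Noncommutative projective schemes, Adv. Math. 109 (1994), 228--287.

[BF] A. Braverman, M. Finkelberg, Pursuing the double affine Grassmannian I: transversal slices via instantons on $A_k$-singularities, Duke Math. J. 152 (2010), 175--206.

[CG] N. Chriss, V. Ginzburg, Representation Theory and Complex Geometry, Birkh\"auser, 1997.

[DHSV] R. Dijkgraaf, L. Hollands, P. Su\l kowski, C. Vafa, Supersymmetric gauge theories, intersecting branes and free fermions, arXiv:0709.4446.

[Fr81] I. Frenkel, Two constructions of affine Lie algebra representations and boson-fermion correspondence in quantum field theory, J. Funct. Anal. 44 (1981), 259--327.

[Fr82] I. Frenkel, Representations of affine Lie algebras, Hecke modular forms and Korteweg--de Vries type equations, Lecture Notes in Math. 933, Springer, 1982, 71--110.

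[Ha] T. Haines, Equidimensionality of convolution morphisms and applications to saturation problems, Adv. Math. 207 (2006), 297--327.

[HL] D. Huybrechts, M. Lehn, The Geometry of Moduli Spaces of Sheaves, 2nd edition, Cambridge University Press, 2010.

[JLZ] Q. Jiang, W.-P. Li, Y. Zhao, Instantons on the blown-up surface and the affine vertex algebra, arXiv:2511.18959.

[Li] A. Licata, Framed rank $r$ torsion-free sheaves on $\C P^2$ and representations of the affine Lie algebra $\widehat{gl(r)}$, arXiv:math/0607690.

[LS] A. Licata, A. Savage, Vertex operators and the geometry of moduli spaces of framed torsion-free sheaves, Selecta Math. 16 (2010), 201--240.

[LT] D. Laksov, A. Thorup, A determinantal formula for the exterior powers of the polynomial ring, Indiana Univ. Math. J. 56 (2007), 825--845.

[Na94] H. Nakajima, Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras, Duke Math. J. 76 (1994), 365--416.

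[Na98] H. Nakajima, Quiver varieties and Kac--Moody algebras, Duke Math. J. 91 (1998), 515--560.

[Na99] H. Nakajima, Lectures on Hilbert Schemes of Points on Surfaces, AMS University Lecture Series 18, 1999.

[Na09] H. Nakajima, Quiver varieties and branching, SIGMA 5 (2009), 003.

[Na18] H. Nakajima, Towards geometric Satake correspondence for Kac--Moody algebras: Cherkis bow varieties and affine Lie algebras of type A, arXiv:1810.04293.

[NY] H. Nakajima, K. Yoshioka, Perverse coherent sheaves on blow-up II: wall-crossing and Betti numbers formula, J. Algebraic Geom. 20 (2011), 47--100.

\end{document}
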